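\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\overline{\mathcal{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent{\em Proof: }}
\def\tr{\mathop{\rm tr }\nolimits}

\begin{document}

\title{Almost maximal energy per vertex for every valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine the maximal energy per vertex of $k$-regular graphs up to an error that tends to zero: it equals
$\sqrt{k}-O(k^{-1/10})$. The upper bound of van Dam, Haemers, and Koolen is therefore tight up to an additive $o(1)$
for all $k$, whether or not there is a projective plane of order close to $k$. Their construction depends on the gaps
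between primes, and it is not known to give a bounded error even under the Riemann Hypothesis. Our graphs are explicit,
and use only fields of characteristic two. We obtain similar results for McClelland's bound and for determinants of
sparse $(0,1)$-matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a graph on $n$ vertices with adjacency eigenvalues $\lambda_1,\lambda_2,\dots,\lambda_n$. Following Gutman
\cite{gutman78}, we call $\sum_i|\lambda_i|$ the energy of $\G$; see \cite{energybook} for the background of this notion
in chemistry and for a survey. We write
\[
\E(\G)=\frac1n\sum_{i=1}^n|\lambda_i|
\]
for the energy per vertex, and $\E_k$ for the supremum of $\E(\G)$ over all $k$-regular graphs.

McClelland \cite{McC} showed that $\E(\G)\leq\sqrt d$ if $\G$ has average valency $d$. Van Dam, Haemers, and Koolen
\cite{DHK} proved for $k\geq2$ the sharper bound
\begin{equation}\label{eq:upper}
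\E_k\leq\frac{k+(k^2-k)\sqrt{k-1}}{k^2-k+1}=\sqrt{k}-\frac{1}{2\sqrt k}+O(k^{-1}),
\end{equation}
which is attained by the incidence graph of a projective plane of order $k-1$. Nikiforov \cite{Niki} discussed its
consequences for regular graphs of given order, and Acharya, Jiang, and Zhang \cite{AJZ} extended it to graphs with
maximal valency $k\geq3$.

For general $k$, the value of $\E_k$ is much less understood. By deleting points and lines from a plane of prime power
order $k+\ell\leq 2k$, it is shown in \cite{DHK} that
\begin{equation}\label{eq:old}
\E_k\geq\sqrt k-O\bigl((\ell+1)/\sqrt k\,\bigr).
\end{equation}
With the bound on prime gaps of Baker, Harman, and Pintz \cite{bhp}, the error term is $O(k^{1/40})$, and a preprint of
Li \cite{Li} lowers it to $O(k^{1/50})$. Under the Riemann Hypothesis it is $O(\log k)$, by a theorem of Cram\'er
\cite{Cr20}. Even a prime between every two consecutive squares would only make it bounded. This leaves open whether
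the maximal energy per vertex stays close to the bound \eqref{eq:upper} when there are no projective planes nearby. In
this paper, we show that it does:
\[
\E_k=\sqrt k-O(k^{-1/10}).
\]
To get this from \eqref{eq:old} one would need prime gaps of size $O(k^{2/5})$. Our proof needs no information on
primes at all.

In Section \ref{sec:main} we state the result, and reduce it to the existence of an incidence structure with certain
singular values. In Section \ref{sec:weigh} we prepare two anticommuting weighing matrices, and in Section
\ref{sec:inc} we use them to build the structure from elliptic semiplanes of even order. This is done in two steps. The
first step handles valencies that are divisible by a large power of two, and by itself it cannot give an error that
tends to zero for all $k$. The second step changes the valency by smaller amounts, by attaching a modified quotient of
the structure to the structure itself. Section \ref{sec:app} has the applications to graphs with a given number of
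edges and to determinants. All implied constants are absolute.

\section{Almost maximal energy per vertex}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $k\geq2$ and all $n\geq k^4$ with $nk$ even, there is a $k$-regular graph
$\G$ on $n$ vertices with
\[
\E(\G)\geq\sqrt k-Ck^{-1/10}.
\]
In particular, $\E_k=\sqrt k-O(k^{-1/10})$, and the difference between $\E_k$ and the upper bound \eqref{eq:upper}
tends to $0$ as $k\rightarrow\infty$.
\end{theorem}

We derive this from the following proposition, whose proof occupies the next two sections.

\begin{proposition}\label{prop:N}
Let $e\geq15$ be odd, $s=2^e$, and $q=s^3$. Let $m$ and $r$ be integers with $0\leq m<s\leq r<2^{-14}s^2$. Then there
are a positive integer $\mu\leq s^7/4$ and a square $(0,1)$-matrix $N$ of order $\nu=(s^3+s^2)\mu$ with the following
properties.
\begin{enumerate}[{\rm (i)}]
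\item There are $s^3\mu$ rows with sum $rq+ms^2$ and $s^2\mu$ rows with sum $rq$, and the same holds for the columns.
\item With $2\mu$ exceptions, the eigenvalues of $NN^{\top}$ are
\[
\begin{array}{ll}
rq & \text{with multiplicity }\bigl(s^3-1-m(s-1)\bigr)\mu,\\[2pt]
(r-m)q & \text{with multiplicity }\bigl(s^2-1-m(s-1)\bigr)\mu,\\[2pt]
\bigl(r+s-\frac m2\pm\sqrt{ms+m^2/4}\,\bigr)q & \text{with multiplicity }m(s-1)\mu\text{ each.}
\end{array}
\]
\end{enumerate}
\end{proposition}

\noindent{\em Proof of Theorem \ref{thm:main}: } By increasing $C$, we may assume that $k$ is large. Let $e$ be the
smallest odd integer such that $s=2^e$ satisfies $s^5>2^{14}k$. Then $s$ is of order $k^{1/5}$. Put $q=s^3$, and write
\[
k=rq+ms^2+\ell,\qquad 0\leq m<s,\quad 0\leq\ell<s^2.
\]
Because $s^4\leq k<2^{-14}s^5$, Proposition \ref{prop:N} applies. Let $\G_0$ be the bipartite graph with biadjacency
matrix $N$. Its energy per vertex is the average of the singular values of $N$.

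First, we estimate this average. Let $\theta_1,\dots,\theta_{\nu'}$ be the eigenvalues listed in (ii), so that
$\nu'=\nu-2\mu\geq s^3\mu$. Adding them up gives
\[
\sum_{i=1}^{\nu'}(\theta_i-rq)=q\mu\, m(s-1)^2.
\]
Because $s(s-1)^2\geq(1-3/s)(s^3+s^2)$, the average of $\theta_i-rq$ is at least $ms^2(1-3/s)\geq ms^2-3s^2$. Hence
\begin{equation}\label{eq:mean}
\frac1{\nu'}\sum_{i=1}^{\nu'}(\theta_i-k)\geq-4s^2.
\end{equation}
From $\sqrt{ms+m^2/4}\leq s+m/2$ it follows that $-mq\leq\theta_i-rq\leq2sq$. Since $0\leq k-rq<q$, we have
$|\theta_i-k|\leq2s^4$ for all $i$. Moreover, fewer than $2s^2\mu\leq2\nu'/s$ of the $\theta_i$ differ from $rq$.
Therefore
\begin{equation}\label{eq:var}
\frac1{\nu'}\sum_{i=1}^{\nu'}(\theta_i-k)^2\leq q^2+\frac2s\cdot4s^8\leq9s^7.
\end{equation}
For all $y\geq0$ we have
\[
\sqrt y\geq1+\tfrac12(y-1)-\tfrac12(y-1)^2,
\]
because the difference of the two sides is $\frac12\sqrt y\,(\sqrt y-1)^2(\sqrt y+2)$. We apply this to $y=\theta_i/k$,
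and find that
\[
\E(\G_0)\geq\sqrt k\,\Bigl(1-\frac2{s^3}\Bigr)\Bigl(1-\frac{2s^2}{k}-\frac{9s^7}{2k^2}\Bigr)
=\sqrt k\,\bigl(1-O(k^{-3/5})\bigr).
\]

Secondly, we make the graph regular. By (i), every vertex $v$ of $\G_0$ has valency $d_v\leq k$, and
\[
\sum_v(k-d_v)\leq2(s^3\mu\cdot s^2+s^2\mu\cdot s^3)\leq4s^2\nu.
\]
Take $k$ disjoint copies of $\G_0$. For every vertex $v$ of $\G_0$, add $k-d_v$ new vertices, and join each of them to
the $k$ copies of $v$. The result is a $k$-regular bipartite graph $\G_1$ on $n_1$ vertices, where
\[
n_1\leq2\nu k\,(1+2s^2/k).
\]
The singular values of a submatrix are bounded by the corresponding singular values of the matrix, so the energy of a
graph is at least that of any induced subgraph. Thus
\[
\E(\G_1)\geq\frac{\E(\G_0)}{1+2s^2/k}\geq\sqrt k\,\bigl(1-O(k^{-3/5})\bigr).
\]

Finally, $n_1$ is even, and $n_1=O(k^3)$ because $2\nu\leq s^{10}$. Write $n=an_1+b$ with $k<b\leq n_1+k$. Then $bk$ is
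even, so there is a $k$-regular graph on $b$ vertices. Let $\G$ be its disjoint union with $a$ copies of $\G_1$. As
$b/n=O(1/k)$, we obtain that $\E(\G)\geq\sqrt k\,(1-O(k^{-3/5}))$. The last statement follows from \eqref{eq:upper}.
\qed\\

We remark on the role of the parameter $m$. If one only uses $m=0$, then the relative loss in the above estimates is of
order $1/q+q/k$ in the worst case. The first term comes from the exceptional eigenvalues and the second from rounding
$k$ to a multiple of $q$, and no choice of $q$ makes the sum $o(k^{-1/2})$. With $m>0$, the part $ms^2$ of the remainder
is recovered in the mean \eqref{eq:mean}, and it is only paid for through the second order term \eqref{eq:var}.

\section{Anticommuting weighing matrices}\label{sec:weigh}

A weighing matrix of weight $r$ is a square $(0,\pm1)$-matrix $Z$ with $ZZ^{\top}=rI$. We need such matrices whose signs
are given by an inner product over $\F_2$ of small dimension. The ingredients are known. We use the signed hypercubes
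that appear in Huang's work \cite{Huang}, and we add up weights according to the digits of $r$, as is customary in the
theory of orthogonal designs (cf.~\cite{Seb}). What matters here is the bound on the dimension.

\begin{lemma}\label{lem:weigh}
Let $e\geq14$, $0\leq r_1<2^{2e-14}$, and $0\leq r_2<2^e$ be integers. Then there are a set $U$ with
$|U|\leq2^{3e-2}$, and symmetric $(0,\pm1)$-matrices $Z_1$ and $Z_2$ indexed by $U$, with disjoint supports, such that
\[
Z_1^2=r_1I,\qquad Z_2^2=r_2I,\qquad Z_1Z_2=-Z_2Z_1.
\]
Moreover, there are vectors $\alpha_u,\beta_u\in\F_2^{3e-1}$ for $u\in U$ such that $Z=Z_1+Z_2$ satisfies
$Z_{uv}=(-1)^{\alpha_u\cdot\beta_v}$ whenever $Z_{uv}\neq0$.
\end{lemma}

\pf Let $J=2e-14\geq e$. By expanding in base $8$, we write $r_1$ as a sum of at most $\lceil J/3\rceil$ terms, and
$r_2$ as a sum of at most $\lceil e/3\rceil$ terms, each of the form $d2^a$ with $d\in\{1,3,5,7\}$ and $0\leq a<J$. Let
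$d_i2^{a_i}$, $i=1,2,\dots,L$, be all these terms. Then $L\leq(J+e+4)/3$, so $L\leq e-4$.

For $1\leq i\leq d$, let $P_i^{(d)}$ be the matrix indexed by $\F_2^d$ that has entry $(-1)^{z_1+\dots+z_{i-1}}$ in
position $(z,z+{\bf e}_i)$, and zeros elsewhere. For fixed $d$, these matrices are symmetric, have square $I$, and
anticommute pairwise. So their sum $C_d$ satisfies $C_d^2=dI$. Let
\[
\Omega=\F_2^1\times\F_2^3\times\F_2^5\times\F_2^7,
\]
and for $d\in\{1,3,5,7\}$ let $D_d$ be the Kronecker product of $C_d$ on the factor $\F_2^d$ with identity matrices on
the other three factors. Furthermore, let
\[
R_a=\begin{bmatrix}1&1\\1&-1\end{bmatrix}^{\otimes a}\otimes I_{2^{J-a}},
\]
indexed by $\F_2^J$. The matrices $D_d$ commute with each other, and so do the matrices $R_a$. We now take
\[
U=\F_2^L\times\Omega\times\F_2^J,\qquad W_i=P_i^{(L)}\otimes D_{d_i}\otimes R_{a_i}.
\]
The dimension of $U$ is $L+16+J\leq3e-2$. The $W_i$ are symmetric $(0,\pm1)$-matrices with disjoint supports, they
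anticommute pairwise, and $W_i^2=d_i2^{a_i}I$. So we can take for $Z_1$ and $Z_2$ the sums of the $W_i$ that belong to
$r_1$ and $r_2$, respectively.

It remains to consider the signs. Let $u=(z,\omega,x)$ and $v=(z',\omega',x')$, and suppose that $Z_{uv}\neq0$. Then $z$
and $z'$ differ in exactly one coordinate $i$, the vectors $\omega$ and $\omega'$ differ in exactly one coordinate $h$,
and $x_j=x'_j$ for $j>a_i$. Put
\[
g_i(u)=z_1+\dots+z_{i-1}+\sum_{j>a_i}x_j,
\]
and let $f_h(u)$ be the sum of the coordinates of $\omega$ that precede $h$ in its own factor of $\Omega$. Then
$Z_{uv}=(-1)^{\varepsilon}$ with $\varepsilon=g_i(u)+f_h(u)+x\cdot x'$. We can rewrite this as
\[
\varepsilon=\sum_{i=1}^Lg_i(u)(z_i+z'_i)+\sum_{h=1}^{16}f_h(u)(\omega_h+\omega'_h)+x\cdot x'.
\]
For fixed $u$, this expression is an affine function of $v$. So we may take $\beta_v=(v,1)$, and for $\alpha_u$ the
vector of coefficients, both padded with zeros to length $3e-1$. \qed

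\section{Semiplanes of even order and their quotients}\label{sec:inc}

In this section, we prove Proposition \ref{prop:N}. Let $F=GF(q)$, and let $K=GF(s)$ be its subfield of index $3$. Let
$\tr:F\rightarrow\F_2$ be the absolute trace, and put $\psi(x)=(-1)^{\tr x}$. Then $\psi(x^2)=\psi(x)$, and
$\psi(1)=-1$ because $3e$ is odd. In particular, $\psi$ is nontrivial on $K$.

We write $\ov x$ for the trace of $x$ from $F$ to $K$. This map is $K$-linear, and it is the identity on $K$. So
$F=K\oplus F_0$, where its kernel $F_0$ has dimension $2$ over $K$. We write $x^\circ=x+\ov x$ for the component of $x$
in $F_0$. By transitivity of the trace, $\psi(\kappa x)=\psi(\kappa\ov x)$ for $\kappa\in K$, and hence
\begin{equation}\label{eq:split}
\psi(xy)=\psi(\ov x\,\ov y)\,\psi(x^\circ y^\circ).
\end{equation}
The characters of the additive group of $F$ are the maps $z\mapsto\psi(tz)$ with $t\in F$, and those with $t\in F_0$
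are the characters of $F/K$.

For $a,b\in F$, let
\[
Q_{a,b}(x,y)=xy+a^2y^2+b^2x^2.
\]
The points $(x,z)$ and lines $(y,w)$ in $F^2$, incident if $z+w=Q_{a,b}(x,y)$, form an affine plane minus a parallel
class. This is one of the elliptic semiplanes in \cite{DHK}. Its isomorphism type does not depend on $a$ and $b$, but
these parameters matter when we put many such semiplanes together. Indeed, $\psi(x^2)=\psi(x)$ implies that
\begin{equation}\label{eq:key}
\psi\bigl(tQ_{a,b}(x,y)\bigr)=\psi(ab)\,\psi\bigl((\sqrt t\,x+a)(\sqrt t\,y+b)\bigr),
\end{equation}
and the sign $\psi(ab)$ is the same for all $t$. This will let a $(0,1)$-matrix behave like a matrix with signs. In odd
characteristic, quadratic forms with varying coefficients have been used for a comparable purpose to construct
generalized Hadamard matrices; see Butson \cite{But}, Jungnickel \cite{Jung}, and de Launey and Dawson \cite{dLD}.
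Expressions of the same shape as $Q_{a,b}$ occur in Knuth's binary semifields \cite{Knuth}.

We take $U$, $Z_1$, $Z_2$, and $Z$ from Lemma \ref{lem:weigh}, with $r_1=r-m$ and $r_2=m$. Note that $Z^2=rI$. Because
$\tr1=1$, the form $\tr(xy)$ is nondegenerate on the $(3e-1)$-dimensional kernel of $\tr$. Using a pair of dual bases
of this kernel, we may therefore regard $\alpha_u$ and $\beta_u$ as elements of $F$ such that
\begin{equation}\label{eq:labels}
\psi(\alpha_u)=\psi(\beta_u)=1,\qquad\text{and}\qquad Z_{uv}=\psi(\alpha_u\beta_v)\ \text{ if }Z_{uv}\neq0.
\end{equation}
We also choose elements $t_1,\dots,t_m$ that span distinct one-dimensional $K$-subspaces of $F_0$ (there are $s+1$ of
these), and we put $\rho_j=\sqrt{t_j}$.

We can now define the incidence structure. A {\em point} is a quadruple $(i,u,x,z)$ with $i\in\mathbb{Z}_s$, $u\in U$,
$x\in F$, and either $z\in F$ or $z\in F/K$. In the first case we call the point {\em large}, and in the second case
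{\em small}. Large and small {\em lines} $(i',v,y,w)$ are defined in the same way. Points and lines have {\em labels}
in $F$, as follows.
\[
\begin{array}{l|cc}
 & \text{large} & \text{small}\\ \hline
\text{point }(i,u,x,z) & \alpha_u & \beta_u+1\\
\text{line }(i',v,y,w) & \beta_v & \alpha_v+1
\end{array}
\]
A point $(i,u,x,z)$ with label $a$ and a line $(i',v,y,w)$ with label $b$ are incident in the following three cases.
\begin{enumerate}[(I1)]
\item Both are large, $i=i'$, $Z_{uv}\neq0$, and $z+w=Q_{a,b}(x,y)$.
\item Both are small, $i=i'$, $(Z_1)_{uv}\neq0$, and $z+w=Q_{a,b}(x,y)$ in $F/K$.
\item Exactly one is small, $u=v$, the first coordinate of the small one minus that of the large one is an element
    $j\in\{1,\dots,m\}$, and
\[
\rho_j(x+y)\in K,\qquad \ov{t_j(z+w)}=Q_{\ov a,\ov b}\bigl(\ov{\rho_jx},\ov{\rho_jy}\bigr).
\]
\end{enumerate}
The last equation makes sense because $\ov{t_j\kappa}=0$ for $\kappa\in K$. Let $N$ be the point-line incidence matrix,
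and let $\mu=s|U|q$. Then $\mu\leq s^7/4$, and there are $s^3\mu$ large points and $s^2\mu$ small points, and as many
large and small lines.

\begin{lemma}\label{lem:valency}
Every large point is on $rq+ms^2$ lines, and every small point is on $rq$ lines. The dual statement holds too.
\end{lemma}

\pf The rows of $Z$ and $Z_1$ have $r$ and $r-m$ nonzero entries, respectively. So (I1) gives $rq$ lines through a large
point, and (I2) gives $(r-m)q$ lines through a small point. In (I3), for a given point and a given $j$, there are $s$
choices for $y$. The map $w\mapsto\ov{t_jw}$ onto $K$ is $s$-to-one on $F/K$, and $s^2$-to-one on $F$. So (I3) gives
$ms^2$ lines through a large point, and $ms^3=mq$ lines through a small point. The count for lines is the same. \qed\\

Next, we decompose $N$. Define symmetric matrices $H$ and $G$, indexed by $F$, by
\[
H_{XY}=\psi(XY),\qquad
G_{XY}=\begin{cases}\psi(\ov X\,\ov Y)&\text{if }X^\circ=Y^\circ,\\0&\text{otherwise.}\end{cases}
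\]
By \eqref{eq:split}, we can write $H=H_1\otimes H_0$ and $G=H_1\otimes I$ with respect to $F=K\oplus F_0$. It follows
that
\begin{equation}\label{eq:HG}
H^2=qI,\qquad G^2=sI,\qquad HG=GH.
\end{equation}

\begin{lemma}\label{lem:fourier}
There are orthogonal matrices $O_1$ and $O_2$ such that $O_1NO_2$ is a direct sum of square matrices $N_t$, $t\in F$.
Here $N_0$ has order $2\mu$, and for $t\neq0$ the matrix $N_t$ is the direct sum of $s$ copies of
\[
\begin{array}{cl}
Z\otimes H & \text{if }t\notin F_0,\\[6pt]
\begin{bmatrix}Z\otimes H&0\\0&-Z_1\otimes H\end{bmatrix} & \text{if }t\in F_0\setminus(Kt_1\cup\dots\cup Kt_m),\\[14pt]
\begin{bmatrix}Z\otimes H&\sqrt q\,I\otimes G\\ \sqrt q\,I\otimes G&-Z_1\otimes H\end{bmatrix} & \text{if }t\in Kt_1\cup\dots\cup Kt_m.
\end{array}
\]
\end{lemma}

\pf In the last coordinate of the points and of the lines, we change to an orthonormal basis of characters. This basis
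consists of the functions $q^{-1/2}\psi(tz)$ with $t\in F$ in the large case, and $s^{-1}\psi(tz)$ with $t\in F_0$ in
the small case.

Fix the first three coordinates of a point and of a line, and whether they are large or small. In (I1) and (I2), the
remaining condition is of the form $z+w=c$. In the new bases, the corresponding block of $N$ is diagonal, with entry
$\psi(tc)$ in position $(t,t)$. In (I3), the remaining condition is of the form $\ov{t_j(z+w)}=c$ with $c\in K$, and its
indicator function is
\[
\frac1s\sum_{\kappa\in K}\psi(\kappa c)\,\psi(\kappa t_jz)\,\psi(\kappa t_jw).
\]
In the new bases, this block has entry $\sqrt q\,\psi(\kappa c)$ in position $(\kappa t_j,\kappa t_j)$ for $\kappa\in K$,
and zeros elsewhere. Thus $N$ splits into matrices $N_t$. The rows of $N_t$ are indexed by the large triples $(i,u,x)$
and, if $t\in F_0$, also by the small ones, and similarly for the columns.

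Now let $t\neq0$. We permute the rows and columns of $N_t$ by replacing $x$ and $y$ by
\[
X=\sqrt t\,x+a,\qquad Y=\sqrt t\,y+b,
\]
where $a$ is the label of the row and $b$ is that of the column. This is possible because labels do not depend on $x$
and $y$. By \eqref{eq:key} and \eqref{eq:labels}, the entries from (I1) become
$\psi(\alpha_u\beta_v)\psi(XY)=Z_{uv}H_{XY}$. In (I2) we have
\[
\psi(ab)=\psi\bigl((\beta_u+1)(\alpha_v+1)\bigr)=-\psi(\alpha_v\beta_u)=-(Z_1)_{vu}=-(Z_1)_{uv},
\]
so the entries become $-(Z_1)_{uv}H_{XY}$. As $i=i'$ in both cases, this proves the first two claims.

Finally, let $t=\kappa t_j$ with $\kappa\in K\setminus\{0\}$. This determines $j$, so only one value of $j$ contributes
in (I3). Because $u=v$ in (I3), we have $a+b=1$. It follows that $\ov a+\ov b=1$, and so
$\psi(\ov a\,\ov b)=\psi(\ov a^{\,2}+\ov a)=1$. Moreover, $\sqrt t=\sqrt\kappa\,\rho_j$ with $\sqrt\kappa\in K$. Hence the
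condition $\rho_j(x+y)\in K$ is equivalent to $X+Y\in K$, that is, to $X^\circ=Y^\circ$. If it holds, then by
\eqref{eq:key} the entry of $N_t$ is
\[
\sqrt q\,\psi\Bigl(\kappa\,Q_{\ov a,\ov b}\bigl(\ov{\rho_jx},\ov{\rho_jy}\bigr)\Bigr)
=\sqrt q\,\psi\Bigl(\bigl(\sqrt\kappa\,\ov{\rho_jx}+\ov a\bigr)\bigl(\sqrt\kappa\,\ov{\rho_jy}+\ov b\bigr)\Bigr)
=\sqrt q\,\psi(\ov X\,\ov Y).
\]
So for each $i\in\mathbb{Z}_s$, the large rows and columns with first coordinate $i$ and the small rows and columns with
first coordinate $i+j$ form one copy of the third matrix. \qed\\

\noindent{\em Proof of Proposition \ref{prop:N}: } Property (i) is Lemma \ref{lem:valency}. For (ii), we take the
eigenvalues of $N_0N_0^{\top}$ as the exceptional ones. For $t\neq0$ the matrix $N_t$ is symmetric, so we need the
eigenvalues of its square.

Each of the $s^3-s^2$ elements $t\notin F_0$ gives the eigenvalue $rq$ with multiplicity $\mu$. Each of the
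$s^2-1-m(s-1)$ elements $t$ of the second kind gives the eigenvalues $rq$ and $(r-m)q$, both with multiplicity $\mu$.
For the remaining $m(s-1)$ elements, it follows from \eqref{eq:HG} and $Z-Z_1=Z_2$ that
\[
\begin{bmatrix}Z\otimes H&\sqrt q\,I\otimes G\\ \sqrt q\,I\otimes G&-Z_1\otimes H\end{bmatrix}^2
=q\begin{bmatrix}(r+s)I&\sqrt{ms}\,S\\ \sqrt{ms}\,S&(r+s-m)I\end{bmatrix},
\]
where $S=(mqs)^{-1/2}Z_2\otimes HG$ is symmetric and $S^2=I$. After diagonalizing $S$, the right hand side is a direct
sum of $2\times2$ matrices, each with eigenvalues $\bigl(r+s-\frac m2\pm\sqrt{ms+m^2/4}\,\bigr)q$. So $N_t^2$ has both of
these eigenvalues with multiplicity $\mu$. Adding up the multiplicities gives (ii). \qed

\section{McClelland's bound and Hadamard's bound}\label{sec:app}

Theorem \ref{thm:main} also determines the maximal energy of sparse graphs that need not be regular. It shows that for
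large average valency, McClelland's bound is attained up to $o(n)$.

\begin{corollary}
Let $1\leq d\leq\frac12n^{1/4}$ be such that $dn/2$ is an integer. Then the maximal energy of a graph with $n$ vertices
and $dn/2$ edges is $n\bigl(\sqrt d-O(d^{-1/10})\bigr)$.
\end{corollary}

\pf The upper bound $n\sqrt d$ is McClelland's. For the lower bound we may assume that $d$ is large. Let
$k=\lfloor d\rfloor$, and let $h$ be the smallest integer with $h\geq3\sqrt n$ and $n-h$ even. Then $n-h\geq k^4$, so we
can take a $k$-regular graph on $n-h$ vertices from Theorem \ref{thm:main}. There remain at most
$(n+kh)/2\leq\binom h2$ edges, and we put these on the other $h$ vertices. The energy is then at least
$(n-h)(\sqrt k-Ck^{-1/10})$. The result follows because $\sqrt d-\sqrt k\leq k^{-1/2}$ and $h\sqrt k/n=O(d^{-3/2})$.
\qed\\

By Hadamard's inequality, a $(0,1)$-matrix $B$ of order $n$ with at most $k$ ones in each row has
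$|\det B|^{1/n}\leq\sqrt k$. Determinants of such sparse matrices were studied by Bruhn and Rautenbach \cite{BR} and by
Scheinerman \cite{Sch}, and projective planes provide large values there too. Again, it turns out that planes are not
needed to come within $o(1)$ of the bound.

\begin{corollary}
For every $k\geq2$ there is a $(0,1)$-matrix $B$, of some order $n$, with at most $k$ ones in each row and each column,
such that
\[
|\det B|^{1/n}\geq\sqrt k-O(k^{-1/10}\log k).
\]
\end{corollary}

\pf Let $k$ be large, and let $N$ and $\theta_1,\dots,\theta_{\nu'}$ be as in the proof of Theorem \ref{thm:main}. Then
$\theta_i\geq k-2s^4\geq k/2$. Because $\log(1+y)\geq y-y^2$ for $y\geq-\frac12$, it follows from \eqref{eq:mean} and
\eqref{eq:var} that
\[
\frac1{\nu'}\sum_{i=1}^{\nu'}\log\theta_i\geq\log k-O(k^{-3/5}).
\]
By the Cauchy-Binet formula, the sum of the squares of the minors of order $\nu'$ of $N$ is the $\nu'$-th elementary
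symmetric function of the eigenvalues of $NN^{\top}$. So this sum is at least $\prod_i\theta_i$. The number of these
minors is
\[
\binom{\nu}{2\mu}^2\leq(2\nu/\mu)^{4\mu}=\exp\bigl(O(\nu'k^{-3/5}\log k)\bigr).
\]
Hence $N$ has a submatrix $B$ of order $n=\nu'$ with $\frac2n\log|\det B|\geq\log k-O(k^{-3/5}\log k)$, and this gives
the result. \qed

\section{Conclusion and final remarks}

We have shown that the maximal energy per vertex of $k$-regular graphs is $\sqrt k-o(1)$, with a power saving in the
error term. Projective planes are needed to attain the bound \eqref{eq:upper}, but for every large valency there are
graphs that come arbitrarily close to it.

We have not determined the order of the error term. Theorem \ref{thm:main} and \eqref{eq:upper} show that
$\sqrt k-\E_k$ lies between constant multiples of $k^{-1/2}$ and $k^{-1/10}$. Under Cram\'er's conjecture \cite{Cr36} on
prime gaps, \eqref{eq:old} gives $O(k^{-1/2}\log^2k)$, so we expect that the right exponent is $-\frac12$. In our
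construction, the three relative losses $s^{-3}$, $s^2/k$, and $s^7/k^2$ all have the same order, so another choice of
$s$ does not improve the exponent. The constant $C$ is effective but large, and the construction is of no use for small
valencies such as $k=7$.

A related quantity is the smallest absolute value of an eigenvalue of a $k$-regular bipartite graph, which is the
subject of the median eigenvalue problem in \cite{AJZ}. It would be interesting to know whether this too can be
$\sqrt k-o(1)$ for every $k$. Our graphs do not settle this, because their eigenvalues are only close to $\pm\sqrt k$ on
average.

\end{document}
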